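\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\expec}{\mathbf{E}}
\newcommand{\conv}{\mathsf{Conv}}
\newcommand{\calP}{\mathcal{P}}

\title{Persuading Risk-Conscious Agents: An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anunrojwong, Iyer and Lingenbrink proved that the persuasion of a receiver whose utility is nonlinear in her belief reduces to a convex program over joint distributions of states and actions. They also proved that this program becomes linear when there are two actions and the beliefs at which the sender's preferred action is rejected form a convex set. We give short, self-contained proofs of both theorems in full generality. The two proofs use the same device: perturb finitely many beliefs by $\epsilon$, subtract them, and reveal the state on what remains. For the convex program, this replaces both the passage through distributions over beliefs and the theorem that a mean lies in a convex hull. For the linear program, it replaces a long induction by one greedy subtraction. Neither proof uses a separating hyperplane or Carath\'eodory's theorem.
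\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG11}, a sender commits to a way of disclosing information in order to influence a receiver's action. If the receiver maximizes expected utility, one signal per action is enough, and the sender faces a linear program. \citet{AIL24}, hereafter AIL, study \emph{risk-conscious} receivers, whose utility may depend nonlinearly on their belief. The set $\calP_a$ of beliefs at which action $a$ is optimal may then be nonconvex, so signals that lead to the same action cannot always be merged.

The main theorem of AIL (their Theorem~1) states that the sender can still optimize directly over the joint distribution of the state and the action, subject to one convex-hull constraint per action. Their principal structural result (their Theorem~3) turns this convex program into a linear one in the setting of binary persuasion. Our goal is to prove these two theorems with as little machinery as possible. Results of AIL are numbered as in the arXiv version.

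\subsection{Challenges}

Each theorem has one step that is more than bookkeeping. In the first, a scheme may use infinitely many signals, whereas a convex hull consists of finite combinations. One must show that the extra signals are of no use, and one cannot do so by merging them.

In the second, one must show that $\conv(\calP_1)$ is generated by finitely many points on the edges of the simplex, given that the complement $\calP_1^c$ is convex. It is tempting to argue that a strict mixture of a point of $\calP_1^c$ with a boundary point of $\calP_1^c$ stays in $\calP_1^c$. The following example shows that this is false.

\begin{example}\label{ex:boundary}
Take three states, with point-mass beliefs $e_1,e_2,e_3$, and let $I$ be the closed segment from $e_3$ to $(e_1+e_3)/2$. At belief $\mu$, let the receiver get $0$ from action $0$ and $-\operatorname{dist}(\mu,I)$ from action $1$. Then $\calP_1=I$, and its complement in the simplex is convex. The belief $e_1$ lies in $\calP_1^c$ and $e_3$ lies in its closure, yet their midpoint lies in $\calP_1$.
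\end{example}

\subsection{Main Contributions}

We handle both steps by leaving a slack of $\epsilon$ at the outset.

For the convex program (Section~\ref{sec:convex}), every belief close enough to $\nu$ dominates $(1-\epsilon)\nu$ in each coordinate. By compactness, finitely many beliefs therefore account for all but $\epsilon$ of the probability in any scheme. Revealing the state on the remainder gives a feasible point of the program with nearly the same payoff. The proof needs no lemma and no intermediate optimization problem, and its only tool is the Heine--Borel property.

For the linear program (Section~\ref{sec:binary}), we move the relevant edge points into $\calP_1^c$ \emph{before} decomposing a belief. Convexity then applies directly, and the situation of Example~\ref{ex:boundary} never arises.

The gain in the first proof lies mainly in the prerequisites and the number of steps. In the second it also lies in length. Appendix~\ref{ap:comparison} compares both proofs with the earlier ones.

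\subsection{Literature Review}

The model and both theorems are due to AIL. Building a scheme from a decomposition of the prior is the splitting construction of \citet{AM95} and \citet{KG11}. We use it for the easy direction of the first theorem, with signals labeled as in Appendix~A.2 of AIL. Related descriptions of what information can achieve appear in \citet{Zhong18} and \citet{DS21}. More recently, \citet{Chen26} gives an exact linear program for receivers with polyhedral risk preferences, and a discretization of beliefs under which incentives hold approximately. In our approximation the incentives hold exactly. The domination property of the simplex that we use is classical. It underlies the upper semicontinuity of convex functions on polytopes; see \citet{GKR68}.

The geometry behind the second theorem belongs to reverse convex programming. \citet{HJ80} show that, for a linear program with one reverse convex constraint, the convex hull of the feasible region is a polytope and an optimum lies on an edge of the original polytope; see also \citet{HT90}. Signals that pool at most two states also appear, in a different model, in \citet{KCW22}. Our greedy subtraction is essentially the pairing step in Lemma~6 of AIL, and is akin to the northwest-corner rule for transportation problems. Perturbed edge points appear at the very end of AIL's proof of their Lemma~7. Our contribution is to perturb first and pair afterwards, which makes the intervening argument unnecessary.

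\section{Model}

We recall the model of AIL, with its measure-theoretic conventions made explicit.

\subsection{Setup}

The state $\bar\omega$ lies in a finite set $\Omega$ and has a common prior $\mu^*\in\Delta(\Omega)\subseteq\reals^\Omega$, which need not have full support. We write $e_\omega$ for the point mass at $\omega$. Inequalities between vectors are coordinatewise, and the \emph{mass} of a nonnegative vector is the sum of its coordinates.

A \emph{signaling scheme} consists of a measurable space $S$ and a distribution $\pi$ of $(\bar\omega,\bar s)\in\Omega\times S$ whose first marginal is $\mu^*$. The receiver's posterior is a measurable map $s\mapsto\mu_s\in\Delta(\Omega)$ that obeys Bayes' rule:
\begin{equation}\label{eq:bayes}
\pi(\omega,B)=\expec\bigl[\mu_{\bar s}(\omega)\,\ind\{\bar s\in B\}\bigr]
\quad\text{for all $\omega\in\Omega$ and all measurable $B\subseteq S$.}
\end{equation}

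\subsection{Actions, Strategy and Utility}

The receiver chooses from a finite set $A$, and obtains utility $\rho(\mu,a)$ from action $a$ at belief $\mu$. Let
\[
\calP_a=\{\mu\in\Delta(\Omega):\rho(\mu,a)\ge\rho(\mu,a')\text{ for all }a'\in A\}.
\]
These sets cover $\Delta(\Omega)$. We keep AIL's standing assumption throughout.

\begin{assumption}\label{as:closed}
Every set $\calP_a$ is closed.
\end{assumption}

A \emph{strategy} is a measurable map $\sigma:S\to A$. It is \emph{optimal} if $\mu_s\in\calP_{\sigma(s)}$ for all $s$. Mixed strategies add nothing, because the receiver's randomization can be appended to the signal without changing her posterior.

\subsection{The Persuasion Problem}

The sender has utility $v(\omega,a)$, and ties are broken in her favor. Her problem is
\begin{equation}\label{eq:sender}
\text{maximize}\quad\expec\bigl[v(\bar\omega,\sigma(\bar s))\bigr]
\quad\text{over schemes $(S,\pi)$ and optimal strategies $\sigma$.}
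\end{equation}
The \emph{outcome} of a scheme and an optimal strategy is the array $t=(t_a)_{a\in A}$ given by
\[
t_a(\omega)=\prob\bigl(\bar\omega=\omega,\ \sigma(\bar s)=a\bigr).
\]
It satisfies $\sum_a t_a=\mu^*$, and the sender's payoff is
\[
W(t)=\sum_{\omega\in\Omega}\sum_{a\in A}t_a(\omega)\,v(\omega,a).
\]

\section{A Tractable Formulation}\label{sec:convex}

\subsection{The Convex Program}

We first read the convex-hull constraints in a convenient way. If $x$ is a nonnegative combination of beliefs, then its coefficients add up to its mass. Hence, for any $H\subseteq\Delta(\Omega)$ and any $x\ge\zero$ of mass at most one,
\begin{equation}\label{eq:cone}
x\in\conv(H\cup\{\zero\})
\iff
x\text{ is a finite nonnegative combination of beliefs in }H.
\end{equation}
The empty combination is $\zero$. The bound on the mass is automatic for nonnegative vectors that add up to $\mu^*$, which is the only case we need.

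We now state the main theorem. The proofs for this section are in Appendix~\ref{ap:convex}.

\begin{theorem}[AIL, Theorem 1]\label{thm:convex}
The sender's problem~\eqref{eq:sender} has the same optimal value as the convex program
\begin{equation}\label{eq:convex}
\begin{aligned}
\max_t\quad & W(t)\\
\text{subject to}\quad & \textstyle\sum_{a\in A}t_a=\mu^*,\\
& t_a\in\conv(\calP_a\cup\{\zero\})\quad\text{for all }a\in A.
\end{aligned}
\end{equation}
Every feasible $t$ is the outcome of a scheme with finitely many signals and an optimal strategy. In particular, every optimal solution of~\eqref{eq:convex} yields an optimal signaling scheme.
\end{theorem}

The intuition is as follows. By~\eqref{eq:cone}, a feasible point is a finite list of posteriors and actions whose weighted sum is the prior. A list whose weighted sum falls short of the prior can always be completed by revealing the state, since some action is optimal at each $e_\omega$. It is therefore enough to approximate an outcome \emph{from below} by finite lists.

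\subsection{Optimal Signaling Schemes}

Like AIL, we use Carath\'eodory's theorem to count signals. The same step shows that the optimum is attained and that the correspondence in Theorem~\ref{thm:convex} is exact.

\begin{proposition}\label{prop:exact}
The feasible set of~\eqref{eq:convex} is nonempty and compact, and it equals the set of all outcomes. An optimal scheme exists, and it can be chosen to have at most $|\Omega|$ signals per action.
\end{proposition}

\section{Binary Persuasion}\label{sec:binary}

In this section $A=\{0,1\}$ and $v(\omega,1)\ge v(\omega,0)$ for every $\omega$. We also impose AIL's convexity condition.

\begin{assumption}\label{as:convex}
The set $\calP_1^c=\Delta(\Omega)\setminus\calP_1$ is convex.
\end{assumption}

\subsection{Geometry of the Feasible Set}

Identify each state $\omega$ with $e_\omega$, and partition the states into
\[
K_1=\{\omega\in\Omega:e_\omega\in\calP_1\}
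\qquad\text{and}\qquad
L_0=\Omega\setminus K_1.
\]
For $i\in L_0$ and $j\in K_1$, define
\begin{align*}
\gamma(i,j)&=\max\{\gamma\in[0,1]:\gamma e_i+(1-\gamma)e_j\in\calP_1\},\\
\chi(i,j)&=\gamma(i,j)\,e_i+(1-\gamma(i,j))\,e_j.
\end{align*}
The maximum exists because $\calP_1$ is closed and contains $e_j$. It is less than one because $e_i\notin\calP_1$. Let $K_{01}=\{\chi(i,j):i\in L_0,\ j\in K_1\}$, a finite subset of $\calP_1$.

\begin{theorem}[AIL, Theorem 3]\label{thm:linear}
Under Assumption~\ref{as:convex}, the program~\eqref{eq:convex} has the same optimal value as the linear program
\begin{equation}\label{eq:linear}
\begin{aligned}
\max_{t_0,t_1}\quad & W(t)\\
\text{subject to}\quad & t_0+t_1=\mu^*,\\
& t_0\in\conv(L_0\cup\{\zero\}),\\
& t_1\in\conv(K_1\cup K_{01}\cup\{\zero\}),
\end{aligned}
\end{equation}
and every optimal solution of~\eqref{eq:linear} is optimal for~\eqref{eq:convex}. If $v(\omega,1)>v(\omega,0)$ for all $\omega$, the two programs have the same optimal solutions.
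\end{theorem}

The proof, given in Appendix~\ref{ap:binary}, rests on the identity $\conv(\calP_1)=\conv(K_1\cup K_{01})$. Move each $\chi(i,j)$ slightly toward $e_i$, so that it enters $\calP_1^c$. Subtract multiples of the moved points from a belief $\mu\in\calP_1$ for as long as possible. The remainder is supported on $L_0$ or on $K_1$. The first case would put $\mu$ in the convex set $\calP_1^c$, and the second puts $\mu$ close to $\conv(K_1\cup K_{01})$.

\subsection{Structure of Optimal Schemes}

Applying the construction in Theorem~\ref{thm:convex} to an optimal solution of~\eqref{eq:linear} recovers AIL's canonical signals. For every prior, some optimal scheme induces only posteriors in the fixed finite set $\Omega\cup K_{01}$. Each of its signals leaves at most two states possible, and action $0$ is taken only in states of $L_0$.

\appendix

\section{Relation to Earlier Proofs}\label{ap:comparison}

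\paragraph{The convex program.}
AIL give two proofs. The first merges signals with equal posteriors, passes to Bayes-plausible distributions over beliefs (their Lemmas~1 and~5), conditions on the action to obtain a bilinear program (their Lemma~2), and changes variables. It takes as known that the mean of a distribution on $\calP_a$ is a finite convex combination of points of $\calP_a$. The second, in their Appendix~A.2, starts from the bound of \citet{KG11} on the number of signals, which rests on concavification and the Fenchel--Bunt theorem.

The shortest route from earlier results that we know writes $t_a=\expec[\mu_{\bar s}\ind\{\sigma(\bar s)=a\}]$, as AIL do when proving their Theorem~2. It then cites the theorem that the mean of a random vector in a convex subset of $\reals^n$ lies in that set \citep{RW58}. This is brief because the cited theorem, usually proved by separation, contains the one nontrivial step. Part~2 in Appendix~\ref{ap:convex} carries out that step directly, using the sender's option to reveal the state.

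\paragraph{The linear program.}
AIL first cover the simplex by two polytopes (their Lemma~6). They then prove our Lemma~\ref{lem:hull} by an induction with three cases and four invariants, followed by two further rewritings of the decomposition (their Lemma~7). This work ensures that each $\chi(i,j)$ in the decomposition comes with some spare weight on $e_i$. We attach that weight from the start.

The usual route in reverse convex programming is to separate $\mu$ from the deleted convex set, and then to describe the vertices of the polytope cut off by the hyperplane. Here one must also pass first to the smallest face containing $\mu$. Indeed, in Example~\ref{ex:boundary} the only line separating $\frac14e_1+\frac34e_3$ from $\calP_1^c$ meets $\calP_1^c$. Our argument needs no separation, no description of vertices, and no passage to a face.

\section{Proofs from Section~\ref{sec:convex}}\label{ap:convex}

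\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\textbf{Part 1: every feasible point is an outcome.}
Let $t$ be feasible. By~\eqref{eq:cone}, each $t_a$ is a finite sum $\sum_k\lambda_{a,k}\nu_{a,k}$ with $\lambda_{a,k}>0$ and $\nu_{a,k}\in\calP_a$. Use the pairs $(a,k)$ as signals, and set
\[
\pi\bigl(\omega,(a,k)\bigr)=\lambda_{a,k}\,\nu_{a,k}(\omega),
\qquad
\sigma(a,k)=a.
\]
The first marginal of $\pi$ is $\sum_a t_a=\mu^*$. The posterior at $(a,k)$ is $\nu_{a,k}\in\calP_a$, so $\sigma$ is optimal. The outcome is $t$.

\medskip\noindent
\textbf{Part 2: every outcome is a limit of feasible points.}
Let $t$ be the outcome of a scheme $(S,\pi)$ and an optimal strategy $\sigma$, and fix $\epsilon\in(0,1)$. For any belief $\nu$, the set
\[
\{\mu\in\Delta(\Omega):\mu\ge(1-\epsilon)\nu\}
\]
is a closed neighborhood of $\nu$ in $\Delta(\Omega)$, since each of its inequalities is either vacuous or strict at $\nu$. Finitely many such neighborhoods, with $\nu\in\calP_a$, cover the compact set $\calP_a$. We can therefore partition $S$ into finitely many measurable sets $S_k$, with actions $a_k$ and beliefs $\nu_k\in\calP_{a_k}$, so that
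\[
\sigma(s)=a_k\quad\text{and}\quad\mu_s\ge(1-\epsilon)\nu_k
\qquad\text{for all }s\in S_k.
\]
Applying~\eqref{eq:bayes} to each $S_k$ and summing gives
\[
u_a:=(1-\epsilon)\sum_{k:\,a_k=a}\prob(\bar s\in S_k)\,\nu_k\ \le\ t_a .
\]
The vectors $u_a$ have total mass $1-\epsilon$, so the remainder $r=\mu^*-\sum_a u_a$ is nonnegative and has mass $\epsilon$.

For each $\omega$, choose an action $a$ with $e_\omega\in\calP_a$ and add $r(\omega)e_\omega$ to $u_a$. The resulting array $t'$ sums to $\mu^*$, and it is feasible by~\eqref{eq:cone}. Both $t-u$ and $t'-u$ are nonnegative with total mass $\epsilon$, so $\|t-t'\|_1\le2\epsilon$.

\medskip
Since $W$ is continuous, the two parts show that it has the same supremum over outcomes as over feasible points. The remaining claims follow from Part~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $n=|\Omega|$. A finite nonnegative combination of vectors in $\reals^n$ can be rewritten as a nonnegative combination of at most $n$ of them. This is Carath\'eodory's theorem: if more than $n$ coefficients are positive, move them along a linear dependence until one first vanishes, and repeat.

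Hence, if $\calP_a\ne\emptyset$, the set $\conv(\calP_a\cup\{\zero\})$ is the image of the compact set
\[
\Bigl\{\lambda\in\reals_+^n:\sum_k\lambda_k\le1\Bigr\}\times(\calP_a)^n
\]
under the continuous map $(\lambda,\nu)\mapsto\sum_k\lambda_k\nu_k$. If $\calP_a=\emptyset$, it is $\{\zero\}$. The feasible set of~\eqref{eq:convex} is therefore compact. By the two parts of the preceding proof, it equals the set of outcomes, which is nonempty. Thus $W$ attains its maximum on it. Applying Part~1 to a maximizer, with at most $n$ terms for each action, gives the required scheme.
\end{proof}

\section{Proofs from Section~\ref{sec:binary}}\label{ap:binary}

We begin with the geometric identity, which is Lemma~7 of AIL.

\begin{lemma}\label{lem:hull}
Under Assumption~\ref{as:convex}, $\conv(\calP_1)=\conv(K_1\cup K_{01})$.
\end{lemma}

\begin{proof}
Let $Q=\conv(K_1\cup K_{01})$. Since $K_1\cup K_{01}\subseteq\calP_1$, it suffices to show that each $\mu\in\calP_1$ lies in $Q$. Fix $\epsilon\in(0,1)$. For $i\in L_0$ and $j\in K_1$, put
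\[
\xi(i,j)=(1-\epsilon)\chi(i,j)+\epsilon e_i .
\]
This belief is supported on $\{i,j\}$, and its weight on $i$ lies strictly between $\gamma(i,j)$ and $1$. By the maximality of $\gamma(i,j)$, it belongs to $\calP_1^c$.

Start with $r=\mu$. While $r(i)>0$ and $r(j)>0$ for some $i\in L_0$ and $j\in K_1$, subtract from $r$ the largest multiple of $\xi(i,j)$ that leaves it nonnegative. Each step shrinks the support of $r$, so the process ends with
\begin{equation}\label{eq:greedy}
\mu=\sum_{i\in L_0,\ j\in K_1}\alpha_{ij}\,\xi(i,j)+\sum_{\omega\in\Omega}r(\omega)\,e_\omega,
\end{equation}
where all coefficients are nonnegative and $r$ vanishes on $K_1$ or on $L_0$. Comparing masses shows that~\eqref{eq:greedy} is a convex combination.

If $r$ vanished on $K_1$, every belief with positive weight in~\eqref{eq:greedy} would lie in the convex set $\calP_1^c$, contradicting $\mu\in\calP_1$. So $r$ vanishes on $L_0$. Replacing each $\xi(i,j)$ in~\eqref{eq:greedy} by $\chi(i,j)$ then gives a point of $Q$ within $\ell_1$-distance $2\epsilon$ of $\mu$. The set $Q$ is closed, being the convex hull of a finite set, and $\epsilon$ was arbitrary. Hence $\mu\in Q$.
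\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $L_0\subseteq\calP_0$ and $K_1\cup K_{01}\subseteq\calP_1$, every feasible point of~\eqref{eq:linear} is feasible for~\eqref{eq:convex}.

Conversely, let $t$ be feasible for~\eqref{eq:convex}, and set
\[
d=\sum_{j\in K_1}t_0(j)\,e_j,
\qquad t_0'=t_0-d,
\qquad t_1'=t_1+d.
\]
Then $t_0'+t_1'=\mu^*$, and $t_0'$ is nonnegative and supported on $L_0$. By Lemma~\ref{lem:hull}, $t_1$ is a nonnegative combination of beliefs in $K_1\cup K_{01}$, and hence so is $t_1'$. By~\eqref{eq:cone}, $t'$ is feasible for~\eqref{eq:linear}. Moreover,
\[
W(t')-W(t)=\sum_{j\in K_1}t_0(j)\bigl(v(j,1)-v(j,0)\bigr)\ge0 .
\]
Thus the optimal values agree, and every optimal solution of~\eqref{eq:linear} is optimal for~\eqref{eq:convex}. If the sender's preference is strict and $t$ is optimal for~\eqref{eq:convex}, the last display forces $d=\zero$, so $t=t'$ also solves~\eqref{eq:linear}.
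\end{proof}

\end{document}
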